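\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Complete, reduced, and not of constant width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq 3$, we construct a norm on $\RR^d$ and a polytope which is
complete and reduced with respect to this norm but is not of constant width. This
answers a question of Brandenberg, Gonz\'alez Merino, Jahn, and Martini
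\cite{BGJM} in the negative. Such polytopes exist arbitrarily close to every
convex body, and such norms arbitrarily close to every norm. We also prove that
the supremum of the ratio of diameter and minimum width of complete and reduced
bodies in dimension $d$ is $d/2-O(\sqrt d)$, which is asymptotically the same as
for complete bodies alone.
\end{abstract}

\noindent\textbf{MSC(2020):} 52A21, 52A20, 52B11

\section{Introduction}\label{sec:intro}

A convex body of constant width is extremal in two ways. It is \emph{complete}:
no point can be added to it without increasing the diameter. It is also
\emph{reduced} in the sense of Heil \cite{Heil}: every smaller convex body has
smaller minimum width. In Euclidean space, the first property implies constant
width by a theorem of Meissner \cite{Meissner}. The second one does not, although
Pan and Jin \cite{PanJin} have recently shown that it does for strictly convex
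bodies.

All three notions make sense in finite-dimensional normed spaces, see
\cite{Eggleston,MS1,MS2} for complete bodies and \cite{Lassak,LM1,LM2} for reduced
bodies. From dimension three on, a complete body need not be of constant width
\cite{Eggleston}, and it need not even be reduced \cite{MartiniWu}. The deviation
from constant width is measured by the ratio of diameter and minimum width.
Richter \cite{Richter} proved that this ratio is at most $(d+1)/2$ for complete
bodies in dimension $d$. This is best possible for odd $d$, see \cite{BDG}, where
the bound is also refined in terms of the Minkowski asymmetry.

In 2016, Brandenberg, Gonz\'alez Merino, Jahn, and Martini \cite{BGJM} asked
whether the two extremal properties \emph{together} characterize constant width in
every finite-dimensional normed space. An affirmative answer is known for
\begin{itemize}
\item Euclidean spaces and normed planes, where completeness alone suffices
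  \cite{Meissner,Eggleston},
\item simplices \cite[Section~3]{BGJM},
\item bodies with a smooth extreme point, which include all smooth and all
  strictly convex bodies \cite[Section~3]{BGJM}.
\end{itemize}
To our knowledge, the general question has not been settled in any dimension
$d\geq 3$. We show that the answer is negative in all of them.

Our approach is adapted from the work of Gonz\'alez Merino, Jahn, Polyanskii, and
Wachsmuth \cite{GJPW} on reduced polytopes in Euclidean $3$-space. There the
facets of the difference polytope $P-P$ are sorted by the antipodal pairs of faces
of $P$ which produce them, and a symmetric polytope is designed in which
vertex-facet pairs are tight while edge-edge pairs have slack. We use the same
separation, but we let the slack determine the norm. In our examples the
vertex-facet pairs carry the diameter, and the minimum width is attained at points
of $P-P$ which lie on edge-edge facets only, or on their higher-dimensional
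analogues. Finding such points amounts to controlling how the normal fans of $P$
and $-P$ cross. Overlays of two normal fans are also the main tool in Santos's
counterexample to the Hirsch conjecture \cite{Santos}.

In Section~\ref{sec:criterion}, we determine all diameter-width ratios with which
a given polytope can be complete and reduced. We apply this criterion three times.
Section~\ref{sec:example} contains an explicit counterexample with $2d$ vertices
for every $d\geq3$. In Section~\ref{sec:dense}, we show that counterexamples occur
near every convex body and near every norm, including the Euclidean one. In
Section~\ref{sec:ratio}, we construct complete and reduced polytopes whose
diameter-width ratio misses Richter's bound by less than $\sqrt{d+1}$.

\section{Notation and basic results}\label{sec:notation}

We write $\ip{\cdot}{\cdot}$ for the standard inner product, $e_1,e_2,\ldots$ for
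the standard basis vectors, and $\co(A)$ for the convex hull of a set $A$. A
\emph{convex body} is a compact convex subset of $\RR^d$ with non-empty interior.
Convergence of convex bodies refers to the Hausdorff metric, and all
\emph{polytopes} are assumed to be convex bodies. For standard facts from
convexity, we refer to \cite{Schneider}. Given a convex body $K$ and $u\neq0$, let
\[
h(K,u):=\max_{x\in K}\ip{u}{x},\qquad
F(K,u):=\{x\in K:\ip{u}{x}=h(K,u)\},
\]
and
\[
w(K,u):=h(K,u)+h(K,-u)=h(K-K,u).
\]
Note that $F(K-K,u)=F(K,u)-F(K,-u)$.

A \emph{unit ball} is a convex body $B$ with $B=-B$, and $\norm{\cdot}_B$ is the
associated norm. The \emph{diameter} and the \emph{minimum width} of $K$ with
respect to $B$ are
\[
D_B(K):=\max_{x,y\in K}\norm{x-y}_B=\max_{u\neq0}\frac{w(K,u)}{h(B,u)}
\qquad\text{and}\qquad
\omega_B(K):=\min_{u\neq0}\frac{w(K,u)}{h(B,u)}.
\]
Thus $\omega_B(K)B\subseteq K-K\subseteq D_B(K)B$.

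\begin{definition}
With respect to a unit ball $B$, a convex body $K$ is
\begin{itemize}
\item \emph{complete} if for every $y\notin K$ there is $x\in K$ with
  $\norm{y-x}_B>D_B(K)$,
\item \emph{reduced} if $\omega_B(K')<\omega_B(K)$ whenever $K'\subsetneq K$ is a
  convex body,
\item \emph{of constant width} if $\omega_B(K)=D_B(K)$.
\end{itemize}
\end{definition}

The following result of Lassak \cite[Theorem~1]{Lassak} is needed only for the
necessity part of our criterion.

\begin{theorem}\label{thm:lassak}
A polytope $P$ is reduced with respect to $B$ if and only if for each vertex $v$
of $P$ there is $u\neq0$ with $F(P,u)=\{v\}$ and $w(P,u)=\omega_B(P)\,h(B,u)$.
\end{theorem}

Every polytope $P$ comes with a norm of its own, namely
\[
\abs{z}_P:=\max\left\{\frac{\abs{\ip{n}{z}}}{w(P,n)}:
n\text{ is an outer normal of a facet of }P\right\}.
\]
We denote its unit ball by $B_P$. Clearly $P-P\subseteq B_P$.

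\begin{definition}
A point $x\in P$ is a \emph{partner} of a vertex $v$ of $P$ if there is $u\neq0$
with $F(P,u)=\{v\}$ and $x\in F(P,-u)$. We set
\[
\delta(P):=\max_{v\text{ vertex of }P}\ \min_{x\text{ partner of }v}\ \abs{v-x}_P.
\]
\end{definition}

The partners of $v$ form a non-empty union of faces of $P$, none of which contains
$v$. Hence the minimum exists, and $0<\delta(P)\leq1$. The number $\delta(P)$ is
an affine invariant of $P$.

\section{A criterion for polytopes}\label{sec:criterion}

The next theorem removes the norm from the problem.

\begin{theorem}\label{thm:criterion}
Let $P\subseteq\RR^d$ be a polytope, and let $\lambda\geq1$. The following
statements are equivalent.
\begin{enumerate}
\item[(a)] There is a unit ball $B$ with respect to which $P$ is complete and
  reduced and satisfies $D_B(P)=\lambda\,\omega_B(P)$.
\item[(b)] $\lambda\leq1/\delta(P)$.
\end{enumerate}
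If they hold, then one can take $B=B_P\cap\lambda(P-P)$.
\end{theorem}

For polytopal norms, the implication from (a) to (b) is close to observations in
\cite[Section~3]{BGJM}, which build on \cite{LM2,MS2}. Our counterexamples rely on
the converse.

\begin{proof}
Assume (b), and let $B=B_P\cap\lambda(P-P)$. Since
$P-P\subseteq B\subseteq\lambda(P-P)$, we have
\[
1/\lambda\leq\omega_B(P)\leq D_B(P)\leq1.
\]
Every facet normal $n$ of $P$ satisfies $h(B,n)\leq h(B_P,n)\leq w(P,n)$, so
$D_B(P)=1$. If $y\notin P$, then $\ip{n}{y}>h(P,n)$ for some outer facet normal
$n$. For $x\in F(P,-n)$, we obtain $\ip{n}{y-x}>w(P,n)\geq h(B,n)$ and hence
$\norm{y-x}_B>1$. Thus $P$ is complete.

For each vertex $v$, choose a partner $x_v$ with $\abs{v-x_v}_P\leq1/\lambda$, and
a vector $u_v$ with $F(P,u_v)=\{v\}$ and $x_v\in F(P,-u_v)$. Then
$\lambda(v-x_v)\in B$, and therefore
\[
h(B,u_v)\geq\lambda\ip{u_v}{v-x_v}=\lambda\,w(P,u_v).
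\]
This shows $\omega_B(P)=1/\lambda$. A convex body $K\subsetneq P$ misses some
vertex $v$. As $K$ is compact and $F(P,u_v)=\{v\}$, we have $h(K,u_v)<h(P,u_v)$.
Consequently, $w(K,u_v)<w(P,u_v)\leq h(B,u_v)/\lambda$. Thus $P$ is reduced, and
(a) holds.

Now assume (a), and scale $B$ so that $D_B(P)=1$. Then
$P-P\subseteq B\subseteq\lambda(P-P)$. Let $y$ be a relatively interior point of a
facet of $P$ with outer normal $n$. There is $x\in P$ with $\norm{y-x}_B=1$, since
otherwise the points outside $P$ which are close to $y$ would violate
completeness. Because $P-x\subseteq B$, an outer normal of $B$ at $y-x$ is an
outer normal of $P$ at $y$, and so it is a positive multiple of $n$. Hence
$h(B,n)=\ip{n}{y-x}\leq w(P,n)$. As this holds for all facets and $B=-B$, we get
$B\subseteq B_P$.

Let $v$ be a vertex of $P$, take $u$ from Theorem~\ref{thm:lassak}, and let
$b\in F(B,u)$. Then $b/\lambda\in P-P$ and $\ip{u}{b/\lambda}=w(P,u)$. Thus
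$b/\lambda=v-x$ for some $x\in F(P,-u)$. The point $x$ is a partner of $v$, and
$\abs{v-x}_P\leq1/\lambda$ because $b\in B_P$. This proves (b).
\end{proof}

We therefore have to find polytopes with $\delta(P)<1$. Before doing so, we show
that they cannot have very few vertices. This extends the theorem on simplices in
\cite{BGJM}.

\begin{corollary}\label{cor:few}
If a polytope $P\subseteq\RR^d$ with at most $d+2$ vertices is complete and
reduced with respect to $B$, then it is of constant width with respect to $B$.
\end{corollary}

\begin{proof}
It suffices to find a vertex $v$ such that $v\in F(P,-n)$ for every facet $F(P,n)$
not containing $v$. Indeed, each partner $x$ of $v$ lies in a face not containing
$v$, and hence in such a facet. This gives $\abs{v-x}_P=1$ and $\delta(P)=1$, and
Theorem~\ref{thm:criterion} applies.

If $P$ is a pyramid, take its apex. Otherwise $P$ has $d+2$ vertices $v_i$, and
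all coefficients of their affine dependence $\sum_i\alpha_iv_i=0$,
$\sum_i\alpha_i=0$ are non-zero. Number the vertices so that $\abs{\alpha_1}$ is
minimal. Consider a facet not containing $v_1$ and a non-zero affine function $f$
which is non-negative on $P$ and vanishes on this facet. The facet contains at
least $d$ vertices, so there is $j\neq1$ with $f(v_i)=0$ for all $i\notin\{1,j\}$.
Then $\alpha_1f(v_1)+\alpha_jf(v_j)=0$, and thus $f(v_j)\leq f(v_1)$. Hence $v_1$
maximizes $f$ on $P$, as required.
\end{proof}

\section{A complete and reduced polytope}\label{sec:example}

Consider the points
\begin{align*}
a_1&:=(2,0,-1), & a_2&:=(-1,2,0), & a_3&:=(0,-1,2),\\
b_1&:=(1,0,-2), & b_2&:=(-2,1,0), & b_3&:=(0,-2,1),
\end{align*}
and let $P_3$ be their convex hull. These points arise from a triangular prism by
twisting one base against the other, as in Sch\"onhardt's polyhedron
\cite{Schoenhardt}. For $d>3$, let
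\[
P_d:=\co\bigl((P_3\times\{0\})\cup\{(0,\pm e_l):1\leq l\leq d-3\}\bigr)
\subseteq\RR^3\times\RR^{d-3}.
\]

\begin{theorem}\label{thm:example}
Let $d\geq3$. With respect to the unit ball
$B=B_{P_d}\cap\frac{16}{15}(P_d-P_d)$, the polytope $P_d$ is complete and reduced,
and $D_B(P_d)=\frac{16}{15}\,\omega_B(P_d)$. In particular, $P_d$ is not of
constant width.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:criterion}, we have to show that $\delta(P_d)\leq15/16$. Put
$x:=(a_1+b_1)/2$. The following table lists the inner products of the vectors in
the first column with the vectors in the first row.
\[
\begin{array}{l|rrrrrr|rr}
 & a_1 & a_2 & a_3 & b_1 & b_2 & b_3 & x & a_3-x\\ \hline
n_0:=(1,1,1)   &  1 &  1 &  1 & -1 & -1 & -1 & 0    & 1\\
n_1:=(1,2,-1)  &  3 &  3 & -4 &  3 &  0 & -5 & 3    & -7\\
n_2:=(-1,1,2)  & -4 &  3 &  3 & -5 &  3 &  0 & -9/2 & 15/2\\
n_3:=(2,-1,1)  &  3 & -4 &  3 &  0 & -5 &  3 & 3/2  & 3/2\\
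n_4:=(1,-2,-1) &  3 & -5 &  0 &  3 & -4 &  3 & 3    & -3\\
n_5:=(-1,1,-2) &  0 &  3 & -5 &  3 &  3 & -4 & 3/2  & -13/2\\
n_6:=(-2,-1,1) & -5 &  0 &  3 & -4 &  3 &  3 & -9/2 & 15/2\\ \hline
u:=(-2,-1,2)   & -6 &  0 &  5 & -6 &  3 &  4 & -6   & 11
\end{array}
\]
We read off that $\pm n_0,n_1,\ldots,n_6$ are outer normals of eight triangular
facets of $P_3$. There are no others, because a three-dimensional polytope with
six vertices has at most $2\cdot6-4=8$ facets. Moreover, $w(P_3,n_0)=2$ and
$w(P_3,n_i)=8$ for $1\leq i\leq6$. By the last row, $x$ is a partner of $a_3$, and
by the last column,
\[
\abs{a_3-x}_{P_3}=\max\Bigl\{\frac12,\frac{15/2}{8}\Bigr\}=\frac{15}{16}.
\]
The maps $(p_1,p_2,p_3)\mapsto(p_3,p_1,p_2)$ and
$(p_1,p_2,p_3)\mapsto(-p_3,-p_2,-p_1)$ generate a group of symmetries of $P_3$
which is transitive on the vertices. Hence $\delta(P_3)\leq15/16$.

Now let $d>3$. The origin is an interior point of $P_3$, and the polar of $P_d$ is
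the product of the polar of $P_3$ and the cube $[-1,1]^{d-3}$. Thus the outer
facet normals of $P_d$ are
\[
(\pm n_0,\sigma)\quad\text{and}\quad(n_i,3\sigma),
\qquad\text{where }1\leq i\leq6\text{ and }\sigma\in\{-1,1\}^{d-3}.
\]
On these vectors, $w(P_d,\cdot)$ again takes the values $2$ and $8$, respectively.
The direction $(u,0)$ shows that $(x,0)$ is a partner of $(a_3,0)$, and
$\abs{(a_3-x,0)}_{P_d}=15/16$ as before. The functional $\ip{(u,6e_1)}{\cdot}$
attains its maximum $6$ on $P_d$ only at $(0,e_1)$, and it attains its minimum
$-6$ at $(x,0)$. So $(x,0)$ is also a partner of $(0,e_1)$, and
\[
\abs{(-x,e_1)}_{P_d}=\max\Bigl\{\frac12,\frac{9/2+3}{8}\Bigr\}=\frac{15}{16}.
\]
Every vertex of $P_d$ is mapped to $(a_3,0)$ or $(0,e_1)$ by a symmetry of $P_d$.
Therefore $\delta(P_d)\leq15/16$.
\end{proof}

By Corollary~\ref{cor:few}, no polytopal counterexample in $\RR^3$ has fewer
vertices than $P_3$.

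\section{A dense family of counterexamples}\label{sec:dense}

The shape of $P_d$ is not essential. In this section, we prove the following
approximation theorem.

\begin{theorem}\label{thm:dense}
Let $d\geq3$, and let $K\subseteq\RR^d$ be a convex body. There are polytopes
$Q_j\to K$ and polytopal unit balls $B_j\to K-K$ such that, with respect to $B_j$,
the polytope $Q_j$ is complete and reduced but not of constant width.
\end{theorem}

Taking $K=B/2$, we see that every unit ball $B$ is a limit of unit balls for which
the question of \cite{BGJM} has a negative answer.

We shall replace antipodal pairs of vertices of a polytope by pairs of small
clusters whose normal fans cross in a suitable way. One pair of model clusters
suffices. In $\RR^d=\RR^2\times\RR^{d-3}\times\RR$, let $V_0$ consist of the eight
points
\[
(\pm(2,4),0,0),\quad(\pm(4,-2),0,0),\quad(\pm(1,7),0,-10),\quad(\pm(7,-1),0,-10).
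\]
Let $V_0'$ be the image of $V_0$ under the exchange of the first two coordinates,
and put
\[
W:=\{(0,\pm e_l,0):1\leq l\leq d-3\},\qquad V:=V_0\cup W,\qquad V':=V_0'\cup W.
\]
(For $d=3$, the middle factor is absent and $W$ is empty.) Let
$E:=\{z\in\RR^d:z_d=1\}$. For $z\in E$, denote by $M(z)\subseteq V$ and
$M'(z)\subseteq V'$ the sets of maximizers of $\ip{z}{\cdot}$ on $V$ and on $V'$,
respectively.

\begin{lemma}\label{lem:cluster}
For each $q\in V$, there is a non-empty set $S\subseteq V'$ such that
\[
Z:=\{z\in E:q\in M(z)\text{ and }S\subseteq M'(z)\}
\]
has the following properties.
\begin{enumerate}
\item[(a)] $\norm{z}_\infty\leq30$ for all $z\in Z$.
\item[(b)] For all $z\in Z$, each of $M(z)$ and $M'(z)$ has at most $d-1$
  elements.
\item[(c)] $M(z)=\{q\}$ for some $z\in Z$.
\end{enumerate}
The same holds with the roles of $(V,M)$ and $(V',M')$ interchanged.
\end{lemma}

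\begin{proof}
The last assertion follows by exchanging the first two coordinates. Both $V$ and
$V'$ are invariant under the rotation of $\RR^2$ by a right angle and under signed
permutations of the coordinates of $\RR^{d-3}$. Hence it suffices to consider
\[
q_1:=((7,-1),0,-10),\qquad q_2:=((2,4),0,0),\qquad
\text{and, if }d>3,\quad q_3:=(0,e_1,0).
\]
Let $S_0:=\{((4,2),0,0),\,((7,1),0,-10)\}\subseteq V_0'$. We take $S:=S_0$ for
$q_1$ and $q_2$, and $S:=S_0\cup\{q_3\}$ for $q_3$.

Let $z=(y,t,1)\in Z$. Since $\ip{z}{\cdot}$ is constant on $S_0$, we have
$3y_1-y_2=10$, that is, $y=(3+s,3s-1)$ for some $s\in\RR$. Omitting the middle
coordinates, the values of $\ip{z}{\cdot}$ on $V_0$ (left) and $V_0'$ (right) are
as follows.
\[
\begin{array}{l|r@{\qquad\qquad}l|r}
(4,-2,0)    & 14-2s   & (4,2,0)     & 10+10s\\
(7,-1,-10)  & 12+4s   & (7,1,-10)   & 10+10s\\
(2,4,0)     & 2+14s   & (2,-4,0)    & 10-10s\\
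(1,7,-10)   & -14+22s & (-1,7,-10)  & -20+20s\\
(-4,2,0)    & -14+2s  & (-4,-2,0)   & -10-10s\\
(-7,1,-10)  & -32-4s  & (-7,-1,-10) & -30-10s\\
(-2,-4,0)   & -2-14s  & (-2,4,0)    & -10+10s\\
(-1,-7,-10) & -6-22s  & (1,-7,-10)  & -20s
\end{array}
\]
If $q=q_1$, then $12+4s\geq\max\{14-2s,\,2+14s\}$, which means $1/3\leq s\leq1$.
If $q=q_2$, then $2+14s\geq\max\{12+4s,\,-14+22s\}$, which means $1\leq s\leq2$.
If $q=q_3$, then $S\subseteq M'(z)$ gives $t_1=10+10s$, and $q_3\in M(z)$ gives
$10+10s\geq\max\{14-2s,\,-14+22s\}$. Thus $1/3\leq s\leq2$ in all three cases.
Furthermore, $S_0\subseteq M'(z)$ implies $\abs{t_l}\leq10+10s\leq30$ for all $l$.
This proves (a).

For $1/3\leq s\leq2$, the maximum over $V_0'$ is attained precisely on $S_0$. The
maximum over $V_0$ is attained only at $q_1$ for $1/3<s<1$, only at $q_2$ for
$1<s<2$, and at exactly two points for $s\in\{1/3,1,2\}$. Both maxima are
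positive, so neither $M(z)$ nor $M'(z)$ contains a pair of opposite points of $W$.
Hence each of these sets has at most $2+(d-3)$ elements, which is (b).

For (c), take $(s,t)=(1/2,0)$ if $q=q_1$, take $(s,t)=(3/2,0)$ if $q=q_2$, and
take $(s,t)=(1,20e_1)$ if $q=q_3$. In the last case, the maxima over $V_0$ and
$V_0'$ are $16$ and $20$, respectively, and $\ip{z}{q_3}=20$.
\end{proof}

\begin{lemma}\label{lem:insert}
Let $Q\subseteq\RR^d$, $d\geq3$, be a polytope with $2N$ distinct vertices
$p_1^\pm,\ldots,p_N^\pm$. Suppose that for each $i$ there is $u_i\neq0$ with
$F(Q,u_i)=\{p_i^+\}$ and $F(Q,-u_i)=\{p_i^-\}$. Then $Q$ is a limit of polytopes
$P$ with $\delta(P)<1$.
\end{lemma}

\begin{proof}
Let $\Omega:=\{z\in E:\norm{z}_\infty\leq31\}$. The vectors $u$ with
$F(Q,u)=\{p_i^+\}$ and $F(Q,-u)=\{p_i^-\}$ form an open set $U_i$ containing
$u_i$. Choose an invertible linear map $L_i$ with $L_i\Omega\subseteq U_i$, by
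sending $e_d$ to $u_i$ and the other basis vectors to sufficiently short vectors
which complete $u_i$ to a basis. Let $T_i$ be the inverse of the transpose of
$L_i$, so that $\ip{L_iz}{T_iq}=\ip{z}{q}$. For $\eps>0$, put
\[
P:=\co\bigcup_{i=1}^N\bigl((p_i^++\eps T_iV)\cup(p_i^--\eps T_iV')\bigr).
\]
Then $P\to Q$ as $\eps\to0$. By compactness, the differences
$\ip{L_iz}{p_i^+-p}$, for $z\in\Omega$ and vertices $p\neq p_i^+$ of $Q$, have a
positive lower bound. The same is true for $\ip{L_iz}{p-p_i^-}$ with
$p\neq p_i^-$. Hence, for all sufficiently small $\eps$, the set $P$ has non-empty
interior, and
\begin{equation}\label{eq:faces}
F(P,L_iz)=p_i^++\eps T_i\co M(z),\qquad
F(P,-L_iz)=p_i^--\eps T_i\co M'(z)
\end{equation}
for all $i$ and all $z\in\Omega$. We claim that $\delta(P)<1$ for these $\eps$.

Let $v$ be a vertex of $P$. We assume that $v=p_i^++\eps T_iq$ with $q\in V$. (For
the other vertices, apply the same argument to $-P$ with $V$ and $V'$
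interchanged.) Take $S$ and $Z$ from Lemma~\ref{lem:cluster}, let $c$ be the
arithmetic mean of $S$, and set $x:=p_i^--\eps T_ic\in P$. By
Lemma~\ref{lem:cluster}(c) and \eqref{eq:faces}, the point $x$ is a partner of
$v$. Consider the convex cone
\[
C:=\{z\in\RR^d:\ip{L_iz}{x}\leq\ip{L_iz}{p}\leq\ip{L_iz}{v}
\text{ for all }p\in P\}.
\]
It contains no line, since $P$ has non-empty interior. By \eqref{eq:faces}, we
have $C\cap\Omega=Z$. This set is non-empty, and by Lemma~\ref{lem:cluster}(a) it
does not meet the relative boundary of $\Omega$. As $C\cap E$ is convex, it
follows that $C\cap E=Z$.

Next, fix $z^0\in Z$, and let $z\in C$ satisfy $z_d\leq0$. The vector
$z':=z-z_dz^0$ belongs to $C$ and has last coordinate $0$. So $z^0+rz'\in Z$ for
all $r\geq0$, which forces $z'=0$ because $Z$ is bounded. Thus $z=z_dz^0$, and
since $C$ contains no line, $z=0$. We conclude that every non-zero element of $C$
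is a positive multiple of an element of $Z$.

Suppose that $\abs{v-x}_P=1$. Then there is $n\neq0$ with $\ip{n}{v-x}=w(P,n)$
such that $F(P,n)$ or $F(P,-n)$ is a facet. The equation means that
$L_i^{-1}n\in C$, so we may assume that $n=L_iz$ with $z\in Z$. By
\eqref{eq:faces} and Lemma~\ref{lem:cluster}(b), each of the faces $F(P,\pm n)$
has at most $d-1$ vertices, and hence neither is a facet. This contradiction shows
that $\abs{v-x}_P<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Approximate $K$ by a smooth and strictly convex body $K'$. Take pairwise
non-parallel vectors $u_1,\ldots,u_N$ such that the $\pm u_i$ form a fine net in
the Euclidean unit sphere, and let $F(K',\pm u_i)=\{p_i^\pm\}$. These $2N$ points
are distinct because $K'$ is smooth. Their convex hull is as close to $K'$ as we
wish, and it satisfies the assumption of Lemma~\ref{lem:insert} because $K'$ is
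strictly convex. Hence there are polytopes $Q_j\to K$ with $\delta(Q_j)<1$. Apply
Theorem~\ref{thm:criterion} to $Q_j$ with
$\lambda_j:=\min\{1/\delta(Q_j),\,1+1/j\}>1$. The resulting polytopal unit balls
satisfy $Q_j-Q_j\subseteq B_j\subseteq\lambda_j(Q_j-Q_j)$, and so $B_j\to K-K$.
\end{proof}

\section{How far from constant width?}\label{sec:ratio}

In the examples given so far, diameter and minimum width are close to each other,
so one might still hope for an approximate positive answer. Let $\Lambda_d$ be the
supremum of $D_B(K)/\omega_B(K)$ over all unit balls $B\subseteq\RR^d$ and all
convex bodies $K$ which are complete and reduced with respect to $B$. The question
in \cite{BGJM} was whether $\Lambda_d=1$.

\begin{theorem}\label{thm:ratio}
For every $d\geq3$,
\[
\frac{d+1}{2}-\sqrt{d+1}<\Lambda_d\leq\frac{d+1}{2}.
\]
\end{theorem}

The upper bound is due to Richter \cite{Richter} and does not use reducedness. For
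the lower bound, we place segments over the vertices of a simplex and a cube over
its centroid.

\begin{lemma}\label{lem:large}
Let $k,n\geq2$ be integers, and let $m:=\lceil n/k\rceil$. For every $\eta$ with
$0<\eta<(n-m)/n$, there is a polytope $P$ of dimension $n+k-1$ with
\[
\delta(P)\leq\frac{2(1+\eta)}{n-m-n\eta}.
\]
\end{lemma}

\begin{proof}
Fix a map $\tau:\{1,\ldots,n\}\to\{1,\ldots,k\}$ which takes each value at most
$m$ times. Choose $p\in(1,\infty)$ with $k^{1/p}<1+\eta$, and let
$R\subseteq\RR^k$ be the $\ell_p$-ball of radius $k^{1/p}$ about the origin. Its
boundary contains $\{-1,1\}^k$ and the points $k^{1/p}e_l$. Since $k\geq2$, we can
choose boundary points $\theta_1,\ldots,\theta_n$ of $R$ with
$\norm{\theta_j-e_{\tau(j)}}_\infty<\eta$ such that the $2n$ points $\pm\theta_j$
are distinct and do not belong to $\{-1,1\}^k$. For $\nu\in\RR^k$, we then have
\begin{equation}\label{eq:sum}
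\sum_{j=1}^n\abs{\ip{\nu}{\theta_j}}
\leq\sum_{j=1}^n\bigl(\abs{\nu_{\tau(j)}}+\eta\norm{\nu}_1\bigr)
\leq(m+n\eta)\norm{\nu}_1.
\end{equation}
We work in the affine space $A:=\{(\xi,y)\in\RR^n\times\RR^k:\sum_j\xi_j=1\}$ of
dimension $n+k-1$. With $c:=(1/n,\ldots,1/n)$, let $P$ be the convex hull of the
points
\[
(e_j,\pm\theta_j)\quad(1\leq j\leq n)\qquad\text{and}\qquad
(c,\sigma)\quad(\sigma\in\{-1,1\}^k).
\]
It has non-empty interior in $A$, since it contains all $(e_j,0)$ and
$\{c\}\times[-1,1]^k$. The second components of the listed points are distinct
boundary points of the strictly convex body $R=-R$. If $v=(\xi,y)$ is one of the
listed points, then an outer normal of $R$ at $y$ therefore defines a functional
which is maximized on $P$ only at $v$ and minimized at $v':=(\xi,-y)$. Thus $v$ is
a vertex with partner $v'$.

Let $f$ be a non-zero affine function on $A$ which is non-negative on $P$ and
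vanishes on a facet $G$ of $P$. By the definition of $\abs{\cdot}_P$, it suffices
to prove that
\begin{equation}\label{eq:goal}
\abs{f(v)-f(v')}\leq\frac{2(1+\eta)}{n-m-n\eta}\,\max_Pf.
\end{equation}
There are unique $\nu\in\RR^k$ and $g\in\RR^n$ such that
\[
f(\xi,y)=f_0(\xi,y)+\sum_{j=1}^ng_j\xi_j,\qquad\text{where}\quad
f_0(\xi,y):=\sum_{j=1}^n\abs{\ip{\nu}{\theta_j}}\,\xi_j-\ip{\nu}{y}.
\]
The left-hand side of \eqref{eq:goal} is at most $2(1+\eta)\norm{\nu}_1$. In
particular, we may assume that $\nu\neq0$. Evaluation at the vertices shows that a
function of the above form is non-negative on $P$ if and only if
\begin{equation}\label{eq:nonneg}
g_1,\ldots,g_n\geq0\qquad\text{and}\qquad
\gamma:=\sum_{j=1}^ng_j\geq n\norm{\nu}_1-\sum_{j=1}^n\abs{\ip{\nu}{\theta_j}}.
\end{equation}
By \eqref{eq:sum}, this gives $\gamma\geq(n-m-n\eta)\norm{\nu}_1>0$. The functions
$f_j:=f_0+\gamma\xi_j$, $1\leq j\leq n$, also satisfy \eqref{eq:nonneg}, and
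$f=\sum_{j=1}^n(g_j/\gamma)f_j$. Choose $j$ with $g_j>0$. Then $f_j$ vanishes on
$G$, so it is a multiple of $f$. Both functions have the same non-zero linear part
in $y$, and hence $f=f_j$. Consequently,
\[
\max_Pf\geq f_j(e_j,0)\geq\gamma\geq(n-m-n\eta)\norm{\nu}_1,
\]
and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Put $N:=d+1$, $k:=\lceil\sqrt N\rceil$, and $n:=N-k$. Then $k,n\geq2$ and
$n+k-1=d$. Theorem~\ref{thm:criterion} and Lemma~\ref{lem:large} with $\eta\to0$
give
\[
2\Lambda_d\geq n-\lceil n/k\rceil=N+1-\bigl(k+\lceil N/k\rceil\bigr).
\]
If $N\leq k(k-1)$, then $k+\lceil N/k\rceil\leq2k-1$ and $\sqrt N>k-1$. Otherwise,
$k+\lceil N/k\rceil=2k$ and $N\geq k^2-k+1>(k-1/2)^2$. In both cases,
$k+\lceil N/k\rceil<2\sqrt N+1$, which proves the lower bound.

We include a short proof of the upper bound. Let $K$ be complete with $D_B(K)=1$,
and let its centroid be the origin. The classical inclusion $-K\subseteq dK$ gives
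$(1+1/d)K\subseteq K-K\subseteq B$. Thus each point of $\frac1{d+1}B$ has distance
at most $1$ from every point of $K$, and by completeness it belongs to $K$. Hence
$\omega_B(K)\geq2/(d+1)$.
\end{proof}

\section{Concluding remarks}

Together with the known planar case, Theorem~\ref{thm:example} shows that
completeness and reducedness characterize constant width in all $d$-dimensional
normed spaces if and only if $d\leq2$. For $d\geq3$, the norms admitting a
counterexample are dense by Theorem~\ref{thm:dense}, and so are the norms
admitting none. Indeed, a complete body is an intersection of balls of a fixed
radius. For a strictly convex norm it is therefore strictly convex, and the
positive result of \cite{BGJM} applies.

All our unit balls are polytopes, and we do not know whether a smooth norm can
admit a counterexample. The exact value of $\Lambda_d$ is also unknown. Our
results give $16/15\leq\Lambda_3\leq2$, and it remains to be decided whether the
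term of order $\sqrt d$ in Theorem~\ref{thm:ratio} is needed.

\end{document}
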